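# The coloured Jones function does not detect the virtual unknot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum knot invariants extend to virtual knot diagrams by sending a virtual crossing to the flip of tensor factors. We construct a diagram with 34 classical crossings which represents a non-trivial virtual knot, and on which every coloured Jones polynomial and every Akutsu–Deguchi–Ohtsuki invariant, so extended, takes its value on the unknot. More generally, every virtual knot diagram shares these invariants with diagrams of infinitely many other virtual knots. One may prescribe in addition all coloured Links–Gould invariants, the invariants of all modules of bounded dimension over all simple Lie algebras, and the $\mathfrak{gl}_N$-invariants for all $N$ and all partitions of bounded size. The proof rests on an identity between overcrossings which follows from the triangular form of the $R$-matrix.

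**Contents.** 1 Introduction · 2 Background · 3 Triangular $R$-matrices and invisible braids · 4 Invisible knots

## 1 Introduction

**1.1 Context and motivation.** The Reshetikhin–Turaev construction [RT] attaches a knot invariant to every module over a quantum group. A basic problem is to decide which families of these invariants detect the unknot. For classical knots, the coloured Jones polynomials together are expected to do so, since this follows from the volume conjecture [MM]. A related problem asks whether infinitely many knots can have the same invariants. Kanenobu [Kan] found such families for the HOMFLY polynomial, and the question for the Kauffman polynomial appears in [Kir, Problem 1.91].

Both problems make sense for the virtual knots of Kauffman [Kau1]. He showed that every quantum invariant extends to virtual diagrams, provided that one keeps track of rotation numbers. In [Kau2] he raised the question of what these extensions can see, and exhibited a non-trivial rotational *link* which they do not detect. For knots, the best known examples concern a single polynomial. There are non-trivial virtual knots with trivial bracket polynomial [Kau1], and cabling can recover what the bracket misses, as it does for the Kishino knot [KS].

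In this paper we show that the whole coloured Jones function fails to detect the unknot among virtual knots. It still fails after adding any finite set of Reshetikhin–Turaev invariants of simple Lie algebras. Our examples are non-trivial as ordinary virtual knots, so their non-triviality does not come from rotation numbers.

**1.2 Triangular $R$-matrices and invisible braids.** The $R$-matrix of a quantum group is the product of a diagonal factor and a factor whose first leg lies in the algebra of raising operators. In Section 3 we define the *depth* of such an $R$-matrix, which measures how far that algebra is from being commutative. The depth is $1$ for every module over quantum $\mathfrak{sl}_2$, at most $3$ for every module over quantum $\mathfrak{sl}(2|1)$, and at most $d$ for a module of dimension $d$ over the quantum group of any simple Lie algebra.

Write $[a,b]=a^{-1}b^{-1}ab$. The first case of our identity is the following (see Theorem 3.5).

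**Theorem 1.1.** *Every $R$-matrix of depth $1$ satisfies*
$$\big[[R_{01},R_{02}],[R_{03},R_{04}]\big]=1 .$$
*In particular, a single non-trivial pure virtual braid on five strands acts trivially on $V^{\otimes 5}$ for every finite-dimensional weight module $V$ over $U_q(\mathfrak{sl}_2)$.*

This has no classical counterpart. On classical braids, quantum $\mathfrak{sl}_2$ recovers the Lawrence–Krammer–Bigelow representation [JK], which is faithful [Big1, Kra].

**1.3 Invisible knots.** For a long virtual knot diagram $L$, let $Z_R(L)\in\operatorname{End}(V)$ be the operator which $R$ assigns to it (Section 2.2). In Section 4 we prove the following two results.

**Theorem 1.2.** *There is a long virtual knot diagram $L$, with 34 classical crossings and writhe zero, such that $Z_R(L)=1$ for every $R$ of depth $1$ and the closure of $L$ is a non-trivial virtual knot. Hence the coloured Jones polynomials and the Akutsu–Deguchi–Ohtsuki invariants, taken all together, do not detect the virtual unknot.*

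**Theorem 1.3.** *Let $m,r\geq1$ and let $K$ be a long virtual knot diagram. There are long diagrams $K_1,K_2,\ldots$, with the same writhe as $K$, such that:*

1. *$Z_R(K_i)=Z_R(K)$ for every $R$ of depth at most $m$;*
2. *$Z_R(K_i)=Z_R(K)$ for the $R$-matrix of every $U_q(\mathfrak{gl}_N)$-module given by a partition with at most $r$ boxes, for every $N$;*
3. *the closures of $K,K_1,K_2,\ldots$ are pairwise distinct virtual knots.*

The idea of building undetectable knots from the kernel of a braid representation is due to Bigelow [Big2] and was developed by Ito [Ito]. Ren [Ren] recently used a Burau kernel element in a similar way to disprove the wrapping number conjecture. To treat several representations at once we intersect normal subgroups, as in Long [Lon]. Virtual tangles whose strands pass first over and then under are studied systematically in [BDV].

**1.4 Outlook.** Our results do not settle the detection problems for classical knots: the knot of Theorem 1.2 is not classical (Remark 4.4). They concern the extension of quantum invariants defined by the $R$-matrix. Kauffman's other extension of the bracket, which gives every loop the same value whatever its rotation number, is not covered. For a simple Lie algebra of rank at least two we treat only boundedly many colours at a time, and we do not know whether all colours of $\mathfrak{sl}_3$ together detect the virtual unknot.

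## 2 Background

Throughout, $a^b=b^{-1}ab$, and $F_n$ is the free group on $x_1,\ldots,x_n$.

**2.1 Virtual knots and braids.** A *virtual knot diagram* is an oriented generic closed curve in the plane whose double points are either classical or virtual crossings. A *virtual knot* is such a diagram up to the classical and virtual Reidemeister moves [Kau1]. A *long diagram* is defined in the same way, with a line whose two ends point upwards. Joining its ends gives its *closure*. We write $KL$ for the long diagram obtained by following $K$ with $L$.

We draw diagrams so that both strands point upwards at every classical crossing. Each edge between consecutive classical crossings then has an integer *rotation number*. Adding a virtual curl changes this number by $\pm1$ and does not change the virtual knot.

Fix a finite set of upward strands. For distinct strands $i,j$, let $\lambda_{ij}^{\pm1}$ be the pure virtual braid with a single classical crossing, of sign $\pm$, in which $i$ passes over $j$. The two strands are brought together and returned by virtual crossings. These elements generate the pure virtual braid group [Bar]. Words are read from left to right in the direction of the strands.

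**Definition 2.1.** Let $\beta$ be a word in the $\lambda_{ij}^{\pm1}$, and choose a linear order of the strands. The long diagram $L(\beta)$ is obtained by joining the top of each strand to the bottom of the next one, by an arc which has only virtual crossings and has rotation number zero.

If $o$ is a strand different from $1,\ldots,n$ and $v\in F_n$, we put
$$\iota_o(v)=v(\lambda_{o1},\ldots,\lambda_{on}).$$
The strand $o$ is the overstrand at every classical crossing of this braid.

**2.2 Quantum invariants.** Let $V$ be a finite-dimensional super vector space over a field $\Bbbk$. Tensor products carry the Koszul signs; the odd part is only needed for $\mathfrak{sl}(2|1)$. Let $R\in\operatorname{End}(V)\otimes\operatorname{End}(V)$ and $\mu\in\operatorname{End}(V)$ be even and invertible.

Given a long diagram $L$, place $R^{\pm1}$ at each classical crossing of sign $\pm$, with its first leg on the overstrand and its second leg on the understrand. Place $\mu^k$ on each edge of rotation number $k$, and nothing at the virtual crossings. Multiplying these elements from left to right along the knot gives
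$$Z_R(L)\in\operatorname{End}(V).$$
Multiplying in the opposite order amounts to reversing the orientation of our examples. Clearly
$$Z_R(KL)=Z_R(K)Z_R(L).\tag{2.1}$$

When $R$ and $\mu$ are the $R$-matrix and the pivotal element of a ribbon Hopf algebra acting on $V$, this is the usual extension of the Reshetikhin–Turaev invariant to rotational virtual knots [Kau1, Kau2, BV]. The invariant of the closure is the quantum trace of $Z_R(L)$. For modules of quantum dimension zero, such as those defining the Akutsu–Deguchi–Ohtsuki [ADO] and Links–Gould invariants, one uses $Z_R(L)$ itself.

Let $\rho_R$ send a braid word to the element of the tensor power of $\operatorname{End}(V)$ obtained by substituting $R_{ij}$ for $\lambda_{ij}$. We call $\beta$ *invisible to $R$* if $\rho_R(\beta)=1$. Products, inverses and conjugates of invisible words are invisible.

**Lemma 2.2.** *If $\beta$ is invisible to $R$, then $Z_R(L(\beta))=1$.*

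*Proof.* Every edge of $L(\beta)$ has rotation number zero. So $Z_R(L(\beta))$ is obtained from $\rho_R(\beta)=1\otimes\cdots\otimes1$ by multiplying the tensor factors in the chosen order. ∎

**2.3 Colourings.** Let $\Gamma$ be a group. A *$\Gamma$-colouring* of a diagram labels its edges by elements of $\Gamma$, subject to the following rule. At a classical crossing of sign $\varepsilon$, the understrand keeps its colour $h$, and the colour of the overstrand changes from $g$ to $g^{h^\varepsilon}$.

Colourings of a closed diagram correspond to homomorphisms from its *lower group* to $\Gamma$. This is the Wirtinger group of the diagram with all crossings switched, and it is an invariant of the virtual knot [Kau1, GPV]. For finite $\Gamma$, the number of colourings is therefore an invariant, which we denote by $\operatorname{col}_\Gamma$. On the unknot it equals $|\Gamma|$, the number of constant colourings.

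On a braid, the colours at the bottom determine all the others. The letter $\lambda_{ij}$ replaces $g_i$ by $g_i^{g_j}$ and fixes the other colours. Hence $\iota_o(v)$ acts by
$$g_o\longmapsto g_o^{\,v(g_1,\ldots,g_n)},\qquad g_i\longmapsto g_i\quad(i\neq o).\tag{2.2}$$
Taking the $g_i$ to be a free basis of a free group shows that $\iota_o(v)$ is a non-trivial virtual braid whenever $v\neq1$.

## 3 Triangular $R$-matrices and invisible braids

**3.1 The depth of an $R$-matrix.** Suppose that $V=\bigoplus_{\nu\in\Lambda}V_\nu$ is graded by an abelian group $\Lambda$ of weights, compatibly with parity. Let $\chi:\Lambda\times\Lambda\to\Bbbk^\times$ be a bicharacter, and let $D$ act on $V_\nu\otimes V_{\nu'}$ by $\chi(\nu,\nu')$.

**Definition 3.1.** We say that $R$ has *depth at most $m$* if, for some such grading and bicharacter,
$$R=D\Theta\qquad\text{with}\qquad\Theta\in A\otimes\operatorname{End}(V),$$
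where $A\subseteq\operatorname{End}(V)$ is a unital subalgebra such that:

- $A$ is spanned by elements homogeneous for weight and parity;
- $A$ has an ideal $I$ containing its odd part, with $A/I$ commutative and $I^m=0$.

**Proposition 3.2.** *Consider the standard $R$-matrix on a finite-dimensional weight module $V$.*

1. *For $U_q(\mathfrak{sl}_2)$, and for its unrolled version at a root of unity, the depth is $1$.*
2. *For $U_q(\mathfrak{sl}(2|1))$, presented with one even and one odd simple root, the depth is at most $3$.*
3. *For $U_q(\mathfrak g)$ with $\mathfrak g$ a simple Lie algebra, the depth is at most $\dim V$.*

*Proof.* In case 1 we have
$$R=q^{H\otimes H/2}\sum_j c_j\,E^j\otimes F^j$$
for scalars $c_j$ (see [CP], and [CGP] for the unrolled version). Take $A=\Bbbk[E]$ and $I=0$.

In the other cases, $R$ is the product of a diagonal factor $D$ as above and a quasi-$R$-matrix $\sum_\alpha\Theta_\alpha$. Here $\alpha$ runs over the non-negative combinations of simple roots, $\Theta_0=1$, and $\Theta_\alpha\in U^+_\alpha\otimes U^-_{-\alpha}$ [CP, KT, GP]. If $D$ stands on the left, let $A$ be generated by the operators $E_i$. If it stands on the right, moving it to the left multiplies the first leg of $\Theta_\alpha$ by a Cartan element which depends multiplicatively on $\alpha$. In that case let $A$ be generated by the $E_i$ multiplied by the corresponding Cartan elements. Either way, a monomial in the generators of $A$ is the same monomial in the $E_i$ times an invertible diagonal operator.

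In case 2, let $I$ be generated by the odd generator, which corresponds to $E_2$. The quotient $A/I$ has one generator, so it is commutative. The algebra $U^+$ has the basis $E_1^aE_{12}^bE_2^c$ with $a\geq0$ and $b,c\in\{0,1\}$. Every monomial containing $E_2$ three times therefore vanishes, and $I^3=0$.

In case 3, let $I$ be generated by all the generators of $A$. Its elements strictly raise weights, so $I^{\dim V}=0$, and $A/I=\Bbbk$. ∎

Case 1 contains all coloured Jones polynomials and all Akutsu–Deguchi–Ohtsuki invariants. Case 2 contains the Links–Gould invariant and its coloured versions.

**3.2 Commutators of overcrossings.** Fix $R$ of depth at most $m$, with $D,\Theta,A,I$ as above, and number the tensor factors $0,1,\ldots,n$. The first leg of $R$ need not lie in $A$, because of the factor $D$. The next lemma shows that this factor disappears from the overstrand in a commutator.

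**Lemma 3.3.** *We have $[R_{01},R_{02}]\in A\otimes\operatorname{End}(V)\otimes\operatorname{End}(V)$.*

*Proof.* Call this algebra $B$. It is finite-dimensional, so it contains the inverse of each of its elements that is invertible as an operator.

For $\alpha\in\Lambda$, let $T_\alpha$ act on $V_\nu$ by $\chi(\alpha,\nu)^{-1}$. If $a\in A$ has weight $\alpha$ and $b\in\operatorname{End}(V)$, then, since $\chi$ is a bicharacter,
$$D_{02}^{-1}(a\otimes b\otimes1)D_{02}=a\otimes b\otimes T_\alpha .$$
Thus $D_{02}^{-1}\Theta_{01}D_{02}\in B$, and likewise $D_{01}^{-1}\Theta_{02}D_{01}\in B$. As $D_{01}$ and $D_{02}$ commute,
$$R_{01}R_{02}=D_{01}D_{02}X,\qquad R_{02}R_{01}=D_{01}D_{02}Y,$$
where
$$X=(D_{02}^{-1}\Theta_{01}D_{02})\,\Theta_{02}\in B,\qquad Y=(D_{01}^{-1}\Theta_{02}D_{01})\,\Theta_{01}\in B.$$
Therefore $[R_{01},R_{02}]=(R_{02}R_{01})^{-1}R_{01}R_{02}=Y^{-1}X\in B$. ∎

**Definition 3.4.** Define $\delta_k\in F_{2^k}$ by $\delta_1=[x_1,x_2]$ and
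$$\delta_{k+1}=\big[\delta_k(x_1,\ldots,x_{2^k}),\ \delta_k(x_{2^k+1},\ldots,x_{2^{k+1}})\big].$$
Each $\delta_k$ is non-trivial, being a commutator of non-trivial elements from different free factors.

**Theorem 3.5.** *Let $k\geq2$. The braid $\iota_0(\delta_k)$ is invisible to every $R$ of depth at most $2^{k-2}$.*

*Proof.* Put $n=2^k$ and
$$B=A\otimes\operatorname{End}(V)^{\otimes n},\qquad J=I\otimes\operatorname{End}(V)^{\otimes n}.$$
By Lemma 3.3, the elements $C_{ij}=[R_{0i},R_{0j}]$ are even units of $B$.

Let $i,j,i',j'$ be distinct, and consider
$$B/J=(A/I)\otimes\operatorname{End}(V)^{\otimes n}.$$
The first factor is commutative and purely even. Outside that factor, the images of $C_{ij}$ and $C_{i'j'}$ are even and involve disjoint tensor factors. So these images commute, and
$$[C_{ij},C_{i'j'}]\in1+J .$$

If $u\in1+J^s$ and $u'\in1+J^{s'}$ are units of $B$, then
$$[u,u']-1=u^{-1}u'^{-1}(uu'-u'u)\in J^{s+s'} .$$
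By induction on $l\geq2$, the value of $\delta_l$ on any $2^l$ of the operators $R_{0i}$, with distinct indices $i$, lies in $1+J^{2^{l-2}}$. For $l=k$ this power of $J$ is zero. ∎

The case $k=2$, together with the observation after (2.2), proves Theorem 1.1.

**Remark 3.6.** The same computation is valid in the completed tensor powers of $U_h(\mathfrak{sl}_2)$, with $A$ the closed subalgebra generated by $E$. Thus $\iota_0(\delta_2)$ has trivial universal $\mathfrak{sl}_2$-invariant, and so does the long knot of Theorem 1.2.

**3.3 All ranks at once.** The bound in Proposition 3.2(3) grows with the rank. For $\mathfrak{gl}_N$ we can avoid this by fixing the number of strands first.

**Proposition 3.7.** *Let $n\geq2$ and $r\geq1$. There is a term $F_n^{(d)}$ of the derived series of $F_n$ with the following property. For every $v\in F_n^{(d)}$ and every $N$, the braid $\iota_0(v)$ is invisible to the $R$-matrix of each $U_q(\mathfrak{gl}_N)$-module given by a partition with at most $r$ boxes.*

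*Proof.* Let $V_N$ be the vector representation. Such a module is a submodule of $V=V_N^{\otimes j}$ for some $j\leq r$, so it suffices to treat $V$. On $V_N\otimes V_N$ the $R$-matrix is
$$e_a\otimes e_b\longmapsto q^{\delta_{ab}}\,e_a\otimes e_b+\begin{cases}(q-q^{-1})\,e_b\otimes e_a,&a>b,\\0,&a\leq b.\end{cases}$$
The operator $R_{0i}$ on $V^{\otimes(n+1)}$ is a product of $j^2$ such operators. Each has its first leg among the first $j$ factors $V_N$ and its second leg outside them.

The standard basis of $V^{\otimes(n+1)}$ consists of words of length $j(n+1)$ in the letters $1,\ldots,N$. The span of the rearrangements of a given word is stable under all $R_{0i}$, and has dimension at most $d=(r(n+1))!$. Order these rearrangements by the sum of their first $j$ letters, breaking ties arbitrarily. Every off-diagonal term above strictly decreases this sum, so all the $R_{0i}$ are triangular on the span.

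A group of triangular matrices of size at most $d$ has derived length at most $d$. Hence $F_n^{(d)}$ acts trivially, and $d$ does not depend on $N$. ∎

**Corollary 3.8.** *Given $m,r\geq1$, there are $n\geq2$ and a non-trivial normal subgroup $M\subseteq F_n$ such that, for $v\in M$, the braid $\iota_0(v)$ is invisible to all the $R$-matrices in Theorem 1.3(1) and (2).*

*Proof.* Choose $k\geq2$ with $2^{k-2}\geq m$, and let $n=2^k$. Let $M$ be the intersection of $F_n^{(d)}$ with the normal closure of $\delta_k$. Its elements have the required property by Theorem 3.5 and Proposition 3.7.

Both subgroups are non-trivial and normal. If their intersection were trivial they would commute, and $F_n$ would contain $\mathbb Z^2$. ∎

## 4 Invisible knots

**4.1 An explicit example.** We use two copies of the braid of Theorem 1.1. The first changes the colour of the knot from $x$ to $y$, and the second changes it back.

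*Proof of Theorem 1.2.* On the strands $0,\ldots,5$, put
$$\beta=\lambda_{43}\;\iota_0(\delta_2)\;\iota_5(\delta_2)^{-1}\;\lambda_{43}^{-1},$$
and let $L=L(\beta)$ for the order $1,3,0,2,4,5$. The word $\delta_2$ has length $16$, so $L$ has $34$ classical crossings. Its writhe is zero. By Theorem 3.5, $\beta$ is invisible to every $R$ of depth $1$, and Lemma 2.2 gives $Z_R(L)=1$.

Let $x,y$ belong to a group $\Gamma$. At the bottom of $\beta$, colour the strands $1,3,0$ by $x$ and the strands $2,4,5$ by $y$. After the letter $\lambda_{43}$, the strands $1,2,3,4$ have colours $x,y,x,y^x$. Put
$$c=[x,y],\qquad w=\big[[x,y],[x,y^x]\big]=[c,c^x].$$
By (2.2), the strands $1,3,0,2,4,5$ reach the top with colours
$$x,\quad x,\quad x^w,\quad y,\quad y,\quad y^{w^{-1}} .$$
So we obtain a colouring of the closure of $L$ as soon as $x^w=y$.

Take $\Gamma=A_5$, with permutations composed from left to right, and
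$$x=(1\,2\,3\,4\,5),\qquad y=(1\,3\,2\,5\,4).$$
Then
$$x^y=(1\,4\,3\,5\,2),\qquad c=x^{-1}x^y=(1\,2\,4\,5\,3),\qquad c^x=(1\,4\,2\,3\,5).$$
Conjugating $c$ by $c^x$ gives $x^{-1}$, so
$$w=c^{-1}x^{-1}=(1\,2\,5\,3\,4),\qquad x^w=(2\,5\,4\,1\,3)=y .$$
The closure of $L$ has a non-constant $A_5$-colouring, and is therefore not the unknot. ∎

**4.2 Knots from a normal subgroup.** We now attach a long diagram to every $v\in F_n$. On the strands $0,\ldots,n+2$, put
$$\gamma=\prod_{i=1}^n\lambda_{i,n+1}^{\,i},\qquad\beta_v=\gamma\;\iota_0(v)\;\iota_{n+2}(v)^{-1}\;\gamma^{-1}.$$
Let $L_v=L(\beta_v)$ for the order $1,\ldots,n,0,n+1,n+2$. This diagram has writhe zero. If $\iota_0(v)$ is invisible to $R$, then so is $\beta_v$, and $Z_R(L_v)=1$. Define
$$w_v(x,y)=v\big(x^y,x^{y^2},\ldots,x^{y^n}\big).$$

**Lemma 4.1.** *The $\Gamma$-colourings of $L_v$ with initial colour $x$ are in bijection with*
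$$Y_v(x)=\{\,y\in\Gamma : x^{w_v(x,y)}=y\,\}.$$
*Each of them has final colour $x$, and $x\in Y_v(x)$.*

*Proof.* Let $g_0,\ldots,g_{n+2}$ be the colours at the bottom of $\beta_v$, and put $y=g_{n+1}$. The word $\gamma$ replaces $g_i$ by $g_i^{y^i}$ for $1\leq i\leq n$, and $\gamma^{-1}$ undoes this. By (2.2), the strands $1,\ldots,n+1$ reach the top with their original colours. The strands $0$ and $n+2$ reach it with colours $g_0^u$ and $g_{n+2}^{u^{-1}}$, where $u=v(g_1^y,\ldots,g_n^{y^n})$.

Joining the strands in the given order imposes exactly the conditions
$$g_1=\cdots=g_n=g_0=x,\qquad x^u=y,\qquad g_{n+2}=y .$$
Then $u=w_v(x,y)$, and the final colour is $y^{u^{-1}}=x$. Lastly, $w_v(x,x)$ is a power of $x$, so $x\in Y_v(x)$. ∎

**Lemma 4.2.** *Let $n\geq2$ and let $M\subseteq F_n$ be a non-trivial normal subgroup. There are $v\in M$, a finite group $\Gamma$ and $x\in\Gamma$ such that $|Y_v(x)|\geq2$.*

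*Proof.* In $\mathrm{PSL}_2(\mathbb Z)$, consider
$$x=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
We have $x^s=y$, and $x,y$ freely generate a free group [San]. The elements $x^{y^i}$ are then a free basis of the subgroup that they generate. Hence the homomorphism
$$\psi:F_n\to\mathrm{PSL}_2(\mathbb Z),\qquad\psi(v)=w_v(x,y),$$
is injective.

Choose a prime $p\geq5$ such that the image of $\psi(M)$ in $\Gamma=\mathrm{PSL}_2(\mathbb F_p)$ is non-trivial. Modulo $p$, the elements $x^y$ and $x^{y^2}$ are non-trivial unipotents. Their fixed points on $\mathbb P^1(\mathbb F_p)$ are different, because $y$ moves the fixed point of $x$. In a suitable basis they therefore generate the upper and the lower unitriangular subgroups, so together they generate $\Gamma$.

Thus $F_n$ maps onto the simple group $\Gamma$, and the image of $M$ is a non-trivial normal subgroup, hence all of $\Gamma$. Choose $v\in M$ mapping to $s$. Then $Y_v(x)$ contains the distinct elements $x$ and $y$. ∎

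**4.3 Infinite families.** It remains to choose infinitely many elements $v$ and to tell the resulting knots apart.

*Proof of Theorem 1.3.* Take $n$ and $M$ from Corollary 3.8, and put $M_1=M$. Given a non-trivial normal subgroup $M_i\subseteq F_n$, choose $v_i\in M_i$ and a finite group $\Gamma_i$ by Lemma 4.2. Let $M_{i+1}$ be the intersection of $M_i$ with the kernels of all homomorphisms $F_n\to\Gamma_i$. It is normal in $F_n$ and has finite index in the infinite group $M_i$, so it is non-trivial and the construction continues.

Set $K_i=KL_{v_i}$. It has the same writhe as $K$. Since $v_i\in M$, statements 1 and 2 follow from Corollary 3.8, Lemma 2.2 and (2.1).

For a finite group $\Gamma$, let $c_K(x)$ be the number of colourings of $K$ whose initial and final colours are both $x$. The constant colouring shows that $c_K(x)\geq1$. Denoting closures by a hat, Lemma 4.1 gives
$$\operatorname{col}_\Gamma(\widehat K)=\sum_{x\in\Gamma}c_K(x),\qquad\operatorname{col}_\Gamma(\widehat{K_j})=\sum_{x\in\Gamma}c_K(x)\,|Y_{v_j}(x)| .$$

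Take $\Gamma=\Gamma_i$. For $j=i$, every set $Y_{v_i}(x)$ is non-empty and one of them has at least two elements. For $j>i$, the word $v_j$ is killed by every homomorphism $F_n\to\Gamma_i$. Hence $w_{v_j}(x,y)=1$ for all $x,y\in\Gamma_i$, and $Y_{v_j}(x)=\{x\}$. Consequently
$$\operatorname{col}_{\Gamma_i}(\widehat{K_i})>\operatorname{col}_{\Gamma_i}(\widehat K)=\operatorname{col}_{\Gamma_i}(\widehat{K_j})\qquad\text{for all }j>i,$$
which proves statement 3. ∎

Taking for $K$ a straight line and using Proposition 3.2, we obtain:

**Corollary 4.3.** *Fix finitely many simple Lie algebras and finite-dimensional modules over their quantum groups. Infinitely many distinct non-trivial virtual knots have diagrams on which the corresponding invariants, all coloured Jones polynomials, all Akutsu–Deguchi–Ohtsuki invariants and all coloured Links–Gould invariants take their values on the unknot.* ∎

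**Remark 4.4.** The knot of Theorem 1.2 is not classical. To see this, exchange the roles of the overstrand and the understrand in the colouring rule. Then $\iota_o(\delta_2)$ conjugates each $g_i$ by a power of $g_o$ whose exponent is the exponent sum of $x_i$ in $\delta_2$, namely zero. So the closure of $L$ has only constant colourings for the new rule. For a classical knot, both rules count homomorphisms from the knot group, and the two counts agree.
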